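\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An open class of quadratic systems]
{Hilbert's sixteenth problem for an open class of quadratic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum number of limit cycles on an explicit open set of planar
quadratic systems. In the normal form $\dot x=1+xy$,
$\dot y=a_{00}+a_{10}x+a_{20}x^2+a_{01}y+a_{11}xy+ay^2$ of a generic quadratic system,
there are at most two limit cycles, counted with multiplicity, whenever $|a|\ge2$ and
$aa_{11}>0$. The other four coefficients are arbitrary. The bound is attained, and it
fails for every $a\in(1,2)$. The proof rests on two global criteria for Li\'enard
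systems, obtained by comparison with linear oscillators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Most global bounds for the number of limit cycles of a planar system are proved by
reduction to a Li\'enard equation
\[
\ddot x+f(x)\dot x+g(x)=0 .
\]
The classical criteria give nonexistence or uniqueness. They say much less where two
nested limit cycles can coexist. Chen, Chen, Jia and Tang \cite{CCJT} met this
difficulty in the quintic $\mathbb Z_2$-equivariant Li\'enard system
\[
\dot x=y,\qquad \dot y=-(a_0x+a_1x^3+a_2x^5)-(b_0+b_1x^2)y,
\]
which comes from the complex Ginzburg--Landau equation. In the invariant variables
$X=x^2$, $Y=2y/x$ their system reads
\[
\dot X=XY,\qquad \dot Y=-2(a_0+a_1X+a_2X^2)-(b_0+b_1X)Y-\tfrac12Y^2 .
\]
This is a quadratic system with an invariant line. In this paper we break the line and
free the coefficient of $Y^2$, that is, we study
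\begin{equation}\label{QS}
\dot x=1+xy,\qquad \dot y=a_{00}+a_{10}x+a_{20}x^2+a_{01}y+a_{11}xy+ay^2 .
\end{equation}

System \eqref{QS} is Cherkas' normal form of a generic quadratic system, see \cite{CAL}.
Indeed, take an equilibrium at infinity and make its direction vertical. Then
\begin{equation}\label{first}
\dot x=\Pi(x)+(k_1x+k_0)y,\qquad \deg\Pi\le2 .
\end{equation}
We call the conic $\dot x=0$ the \emph{isocline} of this equilibrium. If it is a
nondegenerate hyperbola, an affine change of coordinates gives \eqref{QS}. The
\emph{ratio} of the equilibrium is its eigenvalue along the equator of the Poincar\'e disc
divided by its other eigenvalue. For \eqref{QS} the ratio is $1-1/a$. On the isocline the
divergence equals
\begin{equation}\label{div}
\bigl(a_{11}x^2+a_{01}x-(2a+1)\bigr)/x .
\end{equation}
For $|a|>1$ it therefore vanishes on both branches if and only if $aa_{11}>0$.

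Counting the limit cycles of \eqref{QS} is thus the quadratic case of Hilbert's sixteenth
problem. A focus can generate three limit cycles \cite{Bau}, and there are examples with
four \cite{CW,Shi}. The preprint \cite{OA1} gives a uniform but ineffective upper bound in
every degree. Whether four is the maximum is generally regarded as open, although a proof
was proposed in \cite{Gai}. The sharp global bounds known to us are of three kinds. Some
concern families of positive codimension, such as systems with an invariant line
\cite{Cop2} or with a weak focus of order three \cite{Li}. Some are conditions for at most
one limit cycle around a focus \cite{LZ,Zeg,Zh}. The others hold near special systems, such
as generic Hamiltonian systems \cite{Gav} or individual examples with a Dulac function
\cite{CAL}. Our main result gives the exact bound on a set with nonempty interior, in which
nested cycles occur and no parameter is small.

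\begin{theorem}\label{T1}
Let $|a|\ge2$ and $aa_{11}>0$. For all real $a_{00},a_{10},a_{20},a_{01}$, system
\eqref{QS} has at most two limit cycles in the plane, counted with multiplicity.

Equivalently, this bound holds for every quadratic system having a node at infinity with
ratio in $[1/2,3/2]$ whose isocline is a nondegenerate hyperbola, provided that the
divergence has a zero on each branch of the hyperbola.
\end{theorem}

Neither the number two nor the threshold $a=2$ can be lowered.

\begin{theorem}\label{T2}
For each $a$ with $|a|\ge2$, the family \eqref{QS} with $aa_{11}>0$ contains systems with
two nested limit cycles, and systems with one limit cycle around each of two foci. For each
$a\in(1,2)$ it contains systems with at least three limit cycles.
\end{theorem}

If two foci of a quadratic system are both surrounded by limit cycles, then one of them is
surrounded by exactly one \cite{Zeg,Zh}. That theorem gives no bound at the other focus. We
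obtain one from the ratio alone.

\begin{theorem}\label{T3}
Suppose that a quadratic system has a node at infinity with ratio in $[1/2,3/2]$, and has
limit cycles around two different foci. Then it has exactly two limit cycles, and both are
hyperbolic.
\end{theorem}

We do not settle the whole quadratic problem: we prove no upper bound for $|a|<2$ or for
$aa_{11}\le0$, where three limit cycles can surround one focus. In particular, the system
of \cite{CCJT}, which corresponds to $a=-1/2$, is not covered.

Our proofs use $w=\int f\,dx$ as a coordinate and study the two branches of $g/f$ as
functions of $w$. This device is classical, see \cite{Cop2}, and is also used in
\cite{CCJT}. The idea of fitting each half-orbit by a two-parameter model, and of following
the fitted parameters along the orbit, comes from the proof of the Lins--de Melo--Pugh
conjecture in degree five \cite{OA2}. Cao, Chen and Tang \cite{CCT} developed it into
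general criteria. In those works $f/g$ is compared with affine functions of the potential
$\int g\,dx$. We compare $g/f$ with affine functions of $w$ instead. These models are linear
oscillators, so all formulas are explicit, and they match the structure \eqref{lam} of
quadratic systems.

The paper is organized as follows. Section 2 contains the Li\'enard form of \eqref{QS} and
its local bifurcations. In Section 3 we prove two criteria for general Li\'enard systems,
and in Section 4 we apply them to \eqref{QS}. Theorems \ref{T1}--\ref{T3} are proved in
Section 5. The computations for the linear oscillator are in Appendix A.

\section{Li\'enard form and local bifurcation}

Throughout this section $|a|>1$ and $aa_{11}>0$. No closed orbit of \eqref{QS} meets the
line $x=0$, on which $\dot x=1$. With $u=y+1/x$ we have $\dot x=xu$ and
\[
\dot u=au^2+\Bigl(a_{11}x+a_{01}-\frac{2a+1}{x}\Bigr)u
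+a_{20}x^2+a_{10}x+a_{00}-a_{11}-\frac{a_{01}}x+\frac a{x^2}.
\]
Let $x_0>0$ and $-cx_0<0$ be the zeros of \eqref{div}, and let $k=-a_{11}x_0$. The scaling
$(x,u,t)\to(x_0x,ku,t/k)$ gives
\begin{equation}\label{xu}
\dot x=xu,\qquad \dot u=au^2-f(x)u-g(x),\qquad f(x)=\frac{(x-1)(x+c)}x .
\end{equation}
Here $g$ is a Laurent polynomial of degree at most two with principal part
\[
-\frac{ac^2}{(2a+1)^2x^2}+\frac{c(c-1)}{(2a+1)x}.
\]
Put
\[
\alpha=\frac{a(a+1)}{(2a+1)^2}\in\Bigl(0,\frac14\Bigr),\qquad
F(x)=\frac x{1-a}-\frac{c-1}a+\frac c{(1+a)x}.
\]
Then $\alpha fF$ has the same principal part as $g$, so
\[
g=\alpha fF+r,\qquad r\in\mathbb R[x],\quad \deg r\le2 .
\]
Every $c>0$ and every such $r$ occur. The substitution $(x,u,t)\to(-cx,-cu,-t/c)$ exchanges
the two half-planes, preserves the form \eqref{xu}, and acts on the data by
\begin{equation}\label{swap}
(a,\,c,\,r(x))\to\bigl(a,\,1/c,\,r(-cx)/c^2\bigr).
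\end{equation}
It therefore suffices to study $x>0$. There we put $\eta=x^{-a}u$ and divide the vector
field by $x^{a+1}$, which gives the Li\'enard system
\begin{equation}\label{Lie}
\dot x=\eta,\qquad \dot\eta=-\hat f(x)\eta-\hat g(x)
\end{equation}
with $\hat f=x^{-a-1}f$ and $\hat g=x^{-2a-1}g$. The function $W=x^{-a}F$ is a primitive of
$\hat f$, and
\begin{equation}\label{lam}
\frac{\hat g}{\hat f}=\alpha W+E,\qquad E(x)=\frac{x^{1-a}r(x)}{(x-1)(x+c)} .
\end{equation}

\subsection{Profiles and arcs}\label{arcs}
In this subsection \eqref{Lie} is any Li\'enard system with $\hat f,\hat g$ analytic on an
open interval containing $1$, and with $(x-1)\hat f(x)>0$ for $x\ne1$. The function
$w=\int_1^x\hat f$ is a positive coordinate on each side of $x=1$. We write $\hat g/\hat f$
as $\lambda_+(w)$ for $x>1$ and as $\lambda_-(w)$ for $x<1$, and call $\lambda_\pm$ the
\emph{profiles}. They are integrable at $w=0$.

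A right (left) \emph{arc} is an orbit segment in $x\ge1$ ($x\le1$) which joins two points of
the line $x=1$ with $\eta\neq0$ and crosses $\eta=0$ exactly once. The value $h$ of $w$ at
the crossing is its \emph{height}. If $\lambda$ is the profile on its side, then
$\lambda(h)>0$. At the level $w=s\in[0,h)$ the arc has two points, $\eta=p(s)>0$ and
$\eta=-q(s)<0$. On either side
\begin{equation}\label{pq}
pp'=-\lambda-p,\qquad qq'=-\lambda+q,\qquad p^2-q^2=2\int_s^h(p+q)\,dw>0 ,
\end{equation}
where a prime denotes $\partial/\partial s$. By Bendixson's criterion, every closed orbit
crosses $x=1$. Hence it consists of a right and a left arc with the same $p(0)$ and $q(0)$.
The following comparison is well known.

\begin{lemma}\label{cmp}
Take a right and a left arc with $p_+(0)=p_-(0)$. If $\lambda_+>\lambda_-$ on
$(0,\min h_\pm)$, then $q_+(0)>q_-(0)$. If $\lambda_+<\lambda_-$ there, then
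$q_+(0)<q_-(0)$.
\end{lemma}

\begin{proof}
Let $\lambda_+>\lambda_-$ and suppose $q_+(0)\le q_-(0)$. By \eqref{pq}, each of
$p_-^2-p_+^2$ and $q_-^2-q_+^2$ solves a linear equation with source
$2(\lambda_+-\lambda_-)>0$ and nonnegative initial value. Thus $p_+<p_-$ and $q_+<q_-$ on
$(0,\min h_\pm)$, and $h_+\le h_-$. The last formula of \eqref{pq} then gives
$q_+(0)>q_-(0)$, a contradiction. The second claim is symmetric.
\end{proof}

\subsection{Parameters and small limit cycles}
We return to \eqref{xu} and introduce
\begin{gather*}
v=\frac x{x+c}\in(0,1),\qquad v_0=\frac1{1+c},\qquad \xi=v-v_0,\\
n=v_0(1-v_0),\qquad m=a-2v_0,\qquad \ell(v)=\sgn(a)\,(v+v_0+a-2).
\end{gather*}
Note that $\xi$ has the sign of $x-1$. Write
\[
R:=v_0^2(1-v)^2r(x)=A+R_1\xi+R_2\xi^2,
\]
and set $B=(a-1)R_1-A-nR_2$ and $C=-\sgn(a)R_2$. Then $(A,B,C)$ are linear coordinates on
the space of polynomials $r$. Since $x\,d/dx=v(1-v)\,d/dv$, we find
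\begin{equation}\label{EW}
E=\frac{x^{1-a}R}{(1-v_0)\xi},\qquad
\frac{dE}{dx}=\frac{x^{-a}K}{1-v_0},\qquad
\frac{dW}{dx}=\frac{x^{-a}\xi}{(1-v_0)v^2},
\end{equation}
where, by $v(1-v)=n+(1-2v_0)\xi-\xi^2$,
\begin{equation}\label{K}
K(v)=\Bigl(v(1-v)\frac d{dv}+1-a\Bigr)\frac R\xi
=C\xi\ell-B-A\,\frac{n+m\xi}{\xi^2}.
\end{equation}
The slopes of the profiles are therefore rational in $v$:
\begin{equation}\label{slope}
\frac{d\lambda_\pm}{dw}=\alpha+D(v),\qquad D=\frac{v^2K}{\xi}.
\end{equation}

\begin{proposition}\label{local}
\begin{description}
\item[(i)] If $|a|\ge2$ and $c>0$, then \eqref{xu} has two nested limit cycles for some
$r$, and a limit cycle in each half-plane for some $r$.
\item[(ii)] If $1<a<2$, then \eqref{xu} has three nested limit cycles for some $c$ and $r$.
\end{description}
\end{proposition}

\begin{proof}
Suppose $A=0$ and $\lambda_\pm(0)>0$. Then $(1,0)$ is an equilibrium of \eqref{Lie} with
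purely imaginary eigenvalues. By Lemma \ref{cmp} it is an unstable focus if
$\lambda_+>\lambda_-$ for small $w$, and a stable focus if $\lambda_+<\lambda_-$. If
$B\ne0$, then $K(v_0)=-B$, so the focus is stable exactly when $B>0$. For small $A\ne0$ the
focus moves to the side where $A(x-1)<0$, so it is stable exactly when $A<0$. As usual, each
sufficiently small perturbation that reverses the stability creates a limit cycle and
preserves those created before.

For $A=B=0$ we have $R_1=-nC/|a-1|$. Hence $\lambda_\pm(0)>0$ if $C$ is negative and large,
and we fix such a $C$. Then $D=Cv^2\ell$.

{\bf (i)} Here $v^2\ell$ is increasing, so $\lambda_+<\lambda_-$ and the focus is stable.
Taking $B<0$ and then $A<0$ gives two limit cycles. Next let $r=b(x-1)(x+c)$ with $b>0$
large. This form is preserved by \eqref{swap}, and $E=bx^{1-a}$ is strictly monotone. So
each half-plane contains a weak focus. Small independent changes of $r(1)$ and $r(-c)$
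reverse the stability of both.

{\bf (ii)} Choose $c$ so that $5v_0=4-2a$. Then $dD/dv=3Cv\xi$, and \eqref{EW} gives
\[
\frac{d^2\lambda_\pm}{dw^2}=3Cv_0c^a\,v^{a+3}(1-v)^{2-a}.
\]
This is strictly decreasing in $v$ near $v_0$, because $a+3-5v_0=3a-1>0$. The profiles have
the same value and slope at $0$, so $\lambda_+<\lambda_-$ for small $w$ and the focus is
stable. Now decrease $v_0$ slightly. Then $dD/dv=Cv_0(5v_0+2a-4)>0$ at $v_0$, and the focus
becomes unstable. Finally take $B>0$ and then $A>0$.
\end{proof}

\section{Limit cycles of Li\'enard systems}

In this section \eqref{Lie} is a general system as in Subsection \ref{arcs}. Its closed
orbits all surround the point $(1,0)$, so they are nested. We assume that
\begin{equation}\label{N}
\text{no equilibrium lies between two closed orbits.}
\end{equation}

For an arc of height $h$ and $0\le s<h$ define
\[
T=\int_s^h\Bigl(\frac1p+\frac1q\Bigr)dw,\qquad \theta=\log\frac pq>0,\qquad
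I=p\,p_h,\qquad J=q\,q_h ,
\]
where the subscript $h$ denotes the derivative at fixed $s$. By \eqref{pq},
\begin{equation}\label{ev}
T'=-\frac{p+q}{pq},\qquad \theta'=T'\Bigl(1-\lambda\frac{p-q}{pq}\Bigr),\qquad
I'=-\frac Ip,\qquad J'=\frac Jq .
\end{equation}
Near the top of the arc, a signed square root $\varepsilon$ of $h-s$ is an analytic
coordinate on the orbit, and $\varepsilon\to-\varepsilon$ exchanges $p$ with $-q$. Hence
$T$, $\theta$ and $p^2-q^2$ are odd in $\varepsilon$, $IJ$ is even, and all four are analytic
in $(\varepsilon,h)$. As $s\to h$, \eqref{pq} gives
\begin{equation}\label{top}
T^2\sim\frac{8(h-s)}{\lambda(h)},\quad p\sim q\sim\frac{\lambda(h)T}2,\quad
\theta=\frac T3+O(T^3),\quad I,J\to\lambda(h).
\end{equation}
In particular $I>0$ and $J=Ie^{-T}$. All these quantities extend continuously to $s=0$,
together with their $h$-derivatives, since the arc is transverse to $x=1$.

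Parametrize the right and left arcs by $p_0=p(0)$, and put $d(p_0)=q_+(0)^2-q_-(0)^2$. By
\eqref{N}, $d$ is defined and analytic on an interval containing the values $p_0$ of all
closed orbits. The closed orbits are its zeros, with the same multiplicities. If $T_\pm$
denote the values of $T$ at $s=0$, then
\begin{equation}\label{dprime}
d'(p_0)=2p_0\bigl(e^{-T_+}-e^{-T_-}\bigr).
\end{equation}

\subsection{Comparison with linear oscillators}
For $\Lambda\in\mathbb R$ define functions $S,P,Q$ of $T$ by
\begin{equation}\label{SPQ}
S_{TT}=\bigl(\tfrac14-\Lambda\bigr)S,\qquad P_T=S+\tfrac12P,\qquad Q_T=S-\tfrac12Q,
\end{equation}
with $S=P=Q=0$ and $S_T=1$ at $T=0$. They describe the arc of the affine profile
$S(T)+\Lambda w$ that has time $T$ and end values $P(T)$, $Q(T)$. Let
$T_\Lambda\le\infty$ be the first positive zero of $Q$. On $(0,T_\Lambda)$ put
\[
\Theta(T,\Lambda)=\log\frac PQ,\qquad
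N_0(T,\Lambda)=(P-Q)\Bigl(\frac SP+\frac SQ\Bigr)=2S\sinh\Theta .
\]
The next lemma is proved in Appendix A.

\begin{lemma}\label{model}
\begin{description}
\item[(i)] On $(0,T_\Lambda)$ we have $P>Q>0$ and
$\Theta_T=1-S(P-Q)/(PQ)>0$, and $\Theta$ increases from $0$ to a limit $\theta_\Lambda$. If
$\Lambda\ge0$, then $\theta_\Lambda=\infty$. If $\Lambda<0$, let $\rho>1$ solve
$\rho^2-\rho+\Lambda=0$; then $\theta_\Lambda=\log(\rho/(\rho-1))$ and $S/Q\to\rho$ as
$T\to\infty$.
\item[(ii)] Let $\tau_\Lambda$ be the inverse of $\Theta(\cdot,\Lambda)$, with
$\tau_\Lambda(\theta)=\infty$ for $\theta\ge\theta_\Lambda$. For fixed $\theta>0$, the map
$\Lambda\mapsto\tau_\Lambda(\theta)\in(0,\infty]$ is continuous, equals $\infty$ for large
negative $\Lambda$, and tends to $0$ as $\Lambda\to+\infty$.
\item[(iii)] We have $(S/P)_T=-e^{T/2}Q/P^2$, $(S/Q)_T=-e^{-T/2}P/Q^2$ and
\[
\sqrt{P^2-Q^2}\,\Bigl(\frac S{\sqrt{P^2-Q^2}}\Bigr)_T
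=-\frac{PQ\,\bigl(S+\Lambda(P-Q)\bigr)}{P^2-Q^2}<0 .
\]
\item[(iv)] If $\Lambda<1/4$, then $T_\Lambda=\infty$, $\partial_\Lambda\Theta>0$ and
$\partial_\Lambda N_0<0$.
\end{description}
\end{lemma}

Define $b_\Lambda(\theta)$ as the value of $S/\sqrt{P^2-Q^2}$ at $T=\tau_\Lambda(\theta)$ if
$\theta<\theta_\Lambda$, and as $\rho/\sqrt{e^{2\theta}-1}$ otherwise. It is continuous, and
has negative derivative for $\theta\ne\theta_\Lambda$. Along an arc put
\[
e(s)=\lambda(s)-\Lambda s,\qquad
\beta(s)=\sqrt{p^2-q^2}\;b_\Lambda(\theta)-\Lambda s,\qquad
U(s)=\exp\bigl(T-\tau_\Lambda(\theta)\bigr).
\]
The functions $\beta$ and $U\ge0$ are continuous on $[0,h]$, with $\beta(h)=e(h)$ and
$U(h)=1$. This follows from \eqref{top}, because $S\sim T$, $P\sim T^2/2$ and
$\Theta\sim T/3$ at $T=0$. Note that $\beta(0)$ depends only on $\Lambda$, $p(0)$ and
$q(0)$.

\begin{lemma}\label{obs}
Fix $\Lambda$, an arc, and $s_0\in[0,h)$.
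\begin{description}
\item[(i)] $\inf_{(0,h]}e\le\beta(0)\le\sup_{(0,h]}e$.
\item[(ii)] If $e(0^+)=+\infty$ and $U(0)\le1$, then $e\le\beta(0)$ at some critical point
of $e$ in $(0,h)$.
\item[(iii)] If $e'\ge0$ on $(s_0,h)$, then $U(s_0)\le1$, strictly unless $e'\equiv0$.
\item[(iv)] Suppose that $e'$ has at most one zero in $(0,h)$, where it passes from negative
to positive values. If $U(s_0)=1$, then $U<1$ on $(s_0,h)$.
\end{description}
Statements {\rm(ii)--(iv)} remain true if the signs of $e(0^+)$ and $e'$ and the
inequalities for $U$ and $e$ are all reversed.
\end{lemma}

\begin{proof}
We first show that $\beta'$ has the sign of $\beta-e$ where $\theta\ne\theta_\Lambda$, and
that $U'$ has this sign where $U>0$. Put $\lambda_0=\beta+\Lambda s$. By \eqref{pq} and
\eqref{ev},
\begin{equation}\label{l0}
\lambda_0'=-\frac{\lambda_0}{p-q}
+\sqrt{p^2-q^2}\,\frac{db_\Lambda}{d\theta}\,T'\Bigl(1-\lambda\frac{p-q}{pq}\Bigr).
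\end{equation}
The right side is an affine function of $\lambda$ with negative slope. We claim that it
equals $\Lambda$ at $\lambda=\lambda_0$. If $\theta<\theta_\Lambda$, by homogeneity we may
take $(p,q,\lambda_0)=(P,Q,S)$. The last bracket is then $\Theta_T$, and Lemma
\ref{model}(iii) gives the value
\[
-\frac S{P-Q}+\frac{S+\Lambda(P-Q)}{P-Q}=\Lambda .
\]
If $\theta>\theta_\Lambda$, then $\lambda_0=\rho q$, the right side of \eqref{l0} is
$\rho(1-\lambda/q)$, and $\rho(1-\rho)=\Lambda$. Thus $\beta'=\lambda_0'-\Lambda$ has the
sign of $\lambda_0-\lambda=\beta-e$. Where $U>0$, \eqref{ev} and Lemma \ref{model}(i) give
\[
(\log U)'=T'-\frac{\theta'}{\Theta_T}=\frac{p^2-q^2}{p^2q^2\,\Theta_T}\,(\beta-e).
\]
Hence $U$ is nondecreasing on any interval where $\beta\ge e$, and nonincreasing on any
interval where $\beta\le e$. If $U\equiv1$ on an interval, then $e=\beta$ is constant there,
so $e'\equiv0$ by analyticity.

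The set where $\theta=\theta_\Lambda$ is discrete in $(0,h)$, since $\theta$ is analytic and
not constant. For $s_1<s_2$ and a constant $\gamma$ it follows that
\begin{equation}\label{max}
\beta(s_2)\ge\gamma\ \text{ and }\ e\ge\gamma\text{ on }(s_1,s_2]
\quad\Longrightarrow\quad\beta(s_1)\ge\gamma .
\end{equation}
Indeed, if $\beta(s_1)<\gamma$, then $\beta$ decreases as long as it is below $\gamma$, and
cannot reach $\gamma$. The implication with reversed inequalities holds likewise. This
proves (i).

For (ii), there is $s_1\in(0,h)$ with $\beta(s_1)>e(s_1)$. Otherwise $U$ would be
nonincreasing, and $U(0)\le1$ would force $U\equiv1$. By the reverse of \eqref{max},
$e(s_2)>e(s_1)$ for some $s_2\in(s_1,h]$. So the minimum $\gamma$ of $e$ on $(0,s_2]$ is
attained at an interior point. Since $\beta(s_1)>\gamma$, \eqref{max} gives
$\beta(0)\ge\gamma$.

In (iii), \eqref{max} gives $\beta\ge e$ on $(s_0,h]$, so $U$ is nondecreasing there. The
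reversed forms of (ii) and (iii) are proved in the same way.

In (iv), both forms of (iii) show that $e'$ does have a zero $w_*$. Let $s_1$ be the least
number such that $\beta\ge e$ on $(s_1,h]$. Then $s_1\le w_*$ by \eqref{max}. If $s_1>0$,
then $\beta(s_1)=e(s_1)$, and $\beta\le e$ on $(0,s_1]$ because $e$ decreases there. So $U$
is nonincreasing on $[0,s_1]$ and nondecreasing on $[s_1,h]$. Since $U(s_0)=U(h)=1$ and $U$
equals $1$ on no interval, (iv) follows. Its reversed form is proved in the same way.
\end{proof}

\subsection{A criterion for at most one limit cycle}

\begin{proposition}\label{one}
Assume \eqref{N}, $\lambda_+(0^+)=+\infty$ and $\lambda_-(0^+)=-\infty$. Suppose that some
$\alpha\in\mathbb R$ has the following properties, where $e_\pm=\lambda_\pm-\Lambda w$.
\begin{description}
\item[(a)] For $\Lambda<\alpha$, every critical value of $e_+$ is greater than every
critical value of $e_-$.
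\item[(b)] For $\Lambda=\alpha$, every critical value of $e_+$ is greater than $\sup e_-$.
\end{description}
Then \eqref{Lie} has at most one closed orbit, and it is hyperbolic. The same is true if
instead the pair $(-\lambda_+,-\lambda_-)$ satisfies these hypotheses on the profiles.
\end{proposition}

\begin{proof}
The two arcs of a closed orbit have the same $\theta=\theta(0)$ and, for each $\Lambda$, the
same $\beta(0)$. Suppose $T_+\le T_-$.

If $T_+\le\tau_\alpha(\theta)$, take $\Lambda=\alpha$. Then $U_+(0)\le1$, and Lemma
\ref{obs}(i),(ii) give a critical point $w_+$ with $e_+(w_+)\le\beta(0)\le\sup e_-$. This
contradicts (b). Otherwise Lemma \ref{model}(ii) gives $\Lambda<\alpha$ with
$\tau_\Lambda(\theta)=T_+$. Then $U_+(0)=1\le U_-(0)$. The two forms of Lemma \ref{obs}(ii)
give critical points with $e_+(w_+)\le\beta(0)\le e_-(w_-)$, contradicting (a).

Hence $T_+>T_-$. By \eqref{dprime}, $d'<0$ at every zero of $d$, which proves the first
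assertion.

For the second, the hypotheses say that for some $\alpha$ the reversed inequalities hold for
$\Lambda>\alpha$ and for $\Lambda=\alpha$, with $\inf e_-$ in (b). Suppose $T_+\ge T_-$. Take
$\Lambda=\alpha$ if $T_+\ge\tau_\alpha(\theta)$, and otherwise take $\Lambda>\alpha$ with
$\tau_\Lambda(\theta)=T_+$. The same argument, with the inequalities reversed, gives a
contradiction. So $d'>0$ at every zero of $d$.
\end{proof}

\subsection{A criterion for at most two limit cycles}
Fix $\alpha<1/4$. For an arc, define the \emph{fitted slope} $L(s,h)$ as the solution
$\Lambda<\alpha$ of $\Theta(T,\Lambda)=\theta$ if there is one, and as $\alpha$ otherwise. By
Lemma \ref{model}(i),(iv), $\Theta(T,\cdot)$ is increasing and tends to $0$ at $-\infty$. So
$L$ is continuous, and it is a smooth function of $(T,\theta)$ where $L<\alpha$. For
$\Lambda<\alpha$, the number $U-1$ has the sign of $\Lambda-L$. For $\Lambda=\alpha$, we have
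$U>1$ if and only if $L<\alpha$.

\begin{lemma}\label{fit}
\begin{description}
\item[(i)] If $\lambda'<\alpha$ and $\lambda''>0$, then $L(0,h)<\alpha$ and $L_h(0,h)>0$.
\item[(ii)] If $\lambda''<0$ wherever $\lambda'<\alpha$, then $L_h(0,h)<0$ whenever
$L(0,h)<\alpha$.
\end{description}
\end{lemma}

\begin{proof}
In case (i), $L<\alpha$ by the reversed Lemma \ref{obs}(iii). In both cases, for every
$\Lambda<\alpha$ the function $\lambda'-\Lambda$ has at most one zero. It increases there in
case (i) and decreases there in case (ii). Apply Lemma \ref{obs}(iv) with $\Lambda=L(s_0,h)$,
first for $s_0=0$ and then for every $s_0$. It shows that $L<\alpha$ along the whole arc, and
that $L$ is strictly increasing in $s$ in case (i) and strictly decreasing in case (ii). By
Lemma \ref{obs}(iii), $L$ is bounded below near $s=h$.

To pass from $s$ to $h$, put
\[
N=\frac{(p^2-q^2)\,T_h}{\sqrt{IJ}},\qquad M=N-N_0(T,L).
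\]
Lemma \ref{model}(iii) gives $S\Theta_T=Q(S/Q)_T-P(S/P)_T=2\sinh(T/2-\Theta)$. Therefore, at
$\Lambda=L$,
\[
\theta_h=\frac I{p^2}-\frac J{q^2}=\frac{2\sqrt{IJ}}{pq}\sinh\Bigl(\frac T2-\theta\Bigr)
=\frac{\sqrt{IJ}}{p^2-q^2}\,\Theta_TN_0 .
\]
Differentiating $\Theta(T,L)=\theta$ with respect to $h$, we obtain
\begin{equation}\label{Lh}
\partial_\Lambda\Theta\cdot L_h=-\frac{\sqrt{IJ}}{p^2-q^2}\,\Theta_T\,M .
\end{equation}
Now use $T$ as the parameter along the arc. From \eqref{pq}, \eqref{ev} and
$T_h'=I/p^3+J/q^3$ we get
\[
\frac{dN}{dT}=\frac{p+q}{2(p-q)}\,N
-(p-q)\Bigl(\frac{e^{T/2}q}{p^2}+\frac{e^{-T/2}p}{q^2}\Bigr).
\]
By Lemma \ref{model}(iii) and $(P-Q)_T=(P+Q)/2$, the function $N_0(\cdot,\Lambda)$ satisfies
the same equation with $P,Q$ in place of $p,q$. The coefficients depend only on $T$ and
$p/q$, and $P/Q=p/q$ at $\Lambda=L$. Hence
\begin{equation}\label{Meq}
\frac{dM}{dT}=\frac12\coth\frac\theta2\cdot M+|\partial_\Lambda N_0|\,\frac{dL}{dT}.
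\end{equation}
The function $N$ is even in $\varepsilon$, so \eqref{top} gives $N=\frac23T^2+O(T^4)$. Since
$L$ is bounded, also $N_0(T,L)=2S\sinh\theta=\frac23T^2+O(T^4)$. Thus $M=O(T^4)$. On the
other hand $\frac12\coth\frac\theta2=3/T+O(T)$, so \eqref{Meq} has a positive integrating
factor $\zeta=O(T^{-3})$. It follows that $\zeta M\to0$ as $T\to0$, and that $\zeta M$ is
strictly monotone in $T$ in the same sense as $L$. As $T$ decreases with $s$, at $s=0$ we get
$M<0$ in case (i) and $M>0$ in case (ii). The lemma follows from \eqref{Lh}.
\end{proof}

\begin{proposition}\label{two}
Assume \eqref{N}. Suppose that, for some $\alpha<1/4$,
\[
\lambda_-'<\alpha,\qquad\lambda_-''>0,\qquad\text{and}\qquad
\lambda_+''<0\ \text{ wherever }\ \lambda_+'<\alpha .
\]
Then \eqref{Lie} has at most two closed orbits, counted with multiplicity. If the count is
two, then $\lambda_+'<\alpha$ somewhere.
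\end{proposition}

\begin{proof}
Let $L_\pm(p_0)$ be the fitted slopes of the two arcs at $s=0$, and $\Delta=L_--L_+$. Since
$p_0$ increases with $h$, Lemma \ref{fit} shows that $\Delta'>0$ at every zero of $\Delta$.
So $\Delta$ has at most one zero. At a zero of $d$ the arcs have the same $\theta$, and
$T_-=\tau_{L_-}(\theta)$. Hence $T_+-T_-$ has the sign of $\Delta$, and by \eqref{dprime}
\begin{equation}\label{sign}
d=0\quad\Longrightarrow\quad\sgn d'=-\sgn\Delta .
\end{equation}
Thus each of the intervals $\{\Delta<0\}$ and $\{\Delta>0\}$ contains at most one zero of
$d$, and such a zero is simple.

Suppose that $d=\Delta=0$ at some point. There $d'=0$, so $\theta_+$ and $\theta_-$ have the
same derivative in $p_0$. Differentiating $\Theta(T_\pm,L_\pm)=\theta_\pm$ gives
\[
\Theta_T\,\frac{d(T_+-T_-)}{dp_0}=\partial_\Lambda\Theta\cdot\Delta'>0 ,
\]
so $d''<0$. The nearest other zero on the right would have $d'\ge0$ and $\Delta>0$, and the
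nearest on the left would have $d'\le0$ and $\Delta<0$. Both contradict \eqref{sign}. So this
double zero is the only zero of $d$.

If the count is two, then $\Delta$ has a zero, at which $L_+<\alpha$. By Lemma
\ref{obs}(iii) this is impossible if $\lambda_+'\ge\alpha$ everywhere.
\end{proof}

\section{Limit cycles of system \eqref{QS}}

In this section $|a|\ge2$, and we count the closed orbits of \eqref{xu} in $x>0$. A closed
orbit of a quadratic system surrounds exactly one equilibrium \cite{Cop1}, so \eqref{N}
holds. We have $\ell>0$ on $[0,1]$, and on $(0,1)$
\begin{equation}\label{ell}
\frac d{dv}(v^2\ell)>0,\qquad \frac{d^2}{dv^2}(v\xi\ell)=2\sgn(a)(3v+a-2)>0 .
\end{equation}
If $a\ge2$, then $W$ and $E$ tend to $0$ as $x\to\infty$, and $W<0$ for $x\geq1$. If
$a\le-2$, they tend to $0$ as $x\to0$, and $W<0$ for $x\leq1$. At the other end
$W\to+\infty$. So the common domain of $\lambda_+$ and $\lambda_-$ corresponds to $W<0$.

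\begin{lemma}\label{triv}
There is no closed orbit in $x>0$ if $r$ has no positive zero, or if $A=C=0$.
\end{lemma}

\begin{proof}
In the first case $E$ has opposite signs on the two sides of $x=1$, and Lemma \ref{cmp}
applies. In the second case $E=bx^{1-a}$ with $b$ constant. If $b\ne0$, Lemma \ref{cmp}
applies again. If $b=0$, one of the profiles is negative, so that side has no arc.
\end{proof}

\subsection{The case $A\ne0$, $AC\le0$}

\begin{lemma}\label{crit}
Let $A>0$, $C\le0$, $\mu\le0$ and $e=E-\mu W$. If $x_-<1<x_+$ are positive critical points
of $e$, then $e(x_+)>e(x_-)$. For $a\le-2$ and $\mu=0$ this also holds with $x_-=0$.
\end{lemma}

\begin{proof}
By \eqref{EW} and \eqref{K},
\[
(1-v_0)\frac{de}{dx}=x^{-a-1}(x+c)\Bigl(\Phi(v)-A\,\frac{v(n+m\xi)}{\xi^2}\Bigr),\qquad
\Phi=Cv\xi\ell-Bv-\mu\frac\xi v .
\]
The bracket vanishes at $x_\pm$, also in the case $x_-=0$. By \eqref{ell}, $\Phi$ is concave
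in $v$, so between these points it lies above its chord. Replace $\Phi$ by the chord. We
obtain $e=e_0+e_1$ on $[x_-,x_+]$, where $e_1$ is nondecreasing and analytic at $1$, and
\[
\frac{de_0}{dx}=\frac{\phi(x)}{(x-1)^2},\qquad \phi=x^{-a-1}G(x).
\]
Here $G$ is a polynomial of degree at most three with $G(x_\pm)=0$ and $G(1)<0$. All its
roots $x_i$ are therefore real. Since $e_0$ is meromorphic at $1$, we have $\phi'(1)=0$.

We claim that $\phi\ge\phi(1)$ on $[x_-,x_+]$. The subset of $(x_-,x_+)$ where $\phi<0$ is a
single interval $\mathcal I$ between consecutive roots of $G$. It suffices to show that
\[
\frac{\phi'}\phi=\sum_i\frac1{x-x_i}-\frac{a+1}x
\]
has only one zero in $\mathcal I$. If $a\le-2$, this function is strictly decreasing on
$\mathcal I$. If all $x_i\ge0$, then $x\phi'/\phi$ is strictly decreasing on $\mathcal I$.
There remains the case $a\ge2$ with a root $x_3<0$. The number of zeros in $\mathcal I$,
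counted with multiplicity, is odd. They are roots of $xG'-(a+1)G$. For $a=2$ this polynomial
has degree at most two. For $a>2$ it is a cubic with a root in $(-\infty,x_3)$, because the
right side above is positive near $-\infty$ and negative just to the left of $x_3$. So the
number is one, and the claim holds.

Consequently $e_0+\phi(1)/(x-1)$ is continuous and nondecreasing on $[x_-,x_+]$, and
\[
e(x_+)-e(x_-)\ge-\phi(1)\Bigl(\frac1{x_+-1}+\frac1{1-x_-}\Bigr)>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{caseI}
If $A\ne0$ and $AC\le0$, there is at most one closed orbit in $x>0$, and it is hyperbolic.
\end{proposition}

\begin{proof}
Let $A>0$. By \eqref{lam}, $\lambda_\pm(0^+)=\pm\infty$. With $\mu=\Lambda-\alpha$, the
functions $\lambda_\pm-\Lambda w$ are the two branches of $E-\mu W$, up to a common constant.
So Lemma \ref{crit} gives condition (a) of Proposition \ref{one}.

For (b), let $x_+>1$ be a critical point of $E$. Note that $E\to-\infty$ as $x\to1^-$. If
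$a\le-2$, the supremum of $E$ on $(0,1)$ is its value at $0$ or at a critical point. If
$a\ge2$, then $m>0$, so the vanishing of $K$ at $x_+$ forces $B<0$. Hence
\[
K(0)=-Cv_0\ell(0)-B+A\,\frac{a-1-v_0}{v_0}>0 .
\]
So $E$ increases near $x=0$, and the supremum is attained at a critical point. In both cases
Lemma \ref{crit} gives (b).

If $A<0$, the same argument applies to $-E$, and we use the last assertion of Proposition
\ref{one}.
\end{proof}

\subsection{The case $C\ne0$, $AC\ge0$}
Put $B_0=2m^2/(5n)$.

\begin{lemma}\label{none}
If $A\ge0$, $C>0$ and $B\le B_0A$, then $\lambda_+>\lambda_-$ on their common domain.
\end{lemma}

\begin{proof}
By \eqref{lam}, $\lambda_+-\lambda_-$ is linear in
\[
(A,B,C)=A\,(1,B_0,0)+(B_0A-B)\,(0,-1,0)+C\,(0,0,1).
\]
We show that it is positive for each of these three vectors. For the last two, $E$ is
analytic at $x=1$. For $(0,-1,0)$ we have $K=1$, so $E$ is increasing in $x$. For $(0,0,1)$,
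the function $D=v^2\ell$ is increasing in $v$, so $\lambda_+'>\lambda_-'$.

For $(1,B_0,0)$ we have $R=1+(1+B_0)\xi/(a-1)$. It suffices to show that $R>0$ where $W<0$,
since then $E$ has the sign of $\xi$ there. This is clear if $a\xi\ge0$. Let $a\xi<0$ and
$W<0$, and put $j=a-1+2v_0$. The numbers $j$ and $1+m$ have the sign of $a$, and
\begin{equation}\label{jm}
j(1+m)=a^2-1+4n,\qquad 2(a-1)(1+m)=m^2+a^2-2+4n .
\end{equation}
Moreover,
\[
v_0v(1-v)F=-\frac{nj+(1+m)\xi(\xi+j)}{a(a^2-1)} ,
\]
since both sides are quadratic in $v$ and agree at $v=0,v_0,1$. With $z=|\xi/j|$, the
inequality $W<0$ therefore means
\[
|1+m|\,|\xi|\,(1-z)<n .
\]
We have $z<v_0/(1+2v_0)$ if $a\ge2$, and $z<(1-v_0)/(3-2v_0)$ if $a\le-2$. So $z<1/2$. By
\eqref{jm}, $z(1-z)<n/(3+4n)\le1/16$, whence $z<1/10$. Thus $|\xi|<10n/(9|1+m|)$, and by
\eqref{jm} again
\[
\Bigl|\frac{(1+B_0)\xi}{a-1}\Bigr|<\frac{20n+8m^2}{9(m^2+a^2-2+4n)}<1 .\qedhere
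\]
\end{proof}

\begin{lemma}\label{mono}
Let $A\ge0$, $C>0$ and $B>B_0A$. Then $K(0)<0$. On $(0,v_0)$ we have $D>0$ and $dD/dv>0$. On
$(v_0,1)$ we have $dD/dv>0$ wherever $D\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma=B\xi^2+Am\xi+An$, so that $K=\xi(C\ell-\Gamma/\xi^3)$. Since $2m^2A<5nB$, the
polynomials $\Gamma$,
\[
3\Gamma-\xi\Gamma_\xi=B\xi^2+2Am\xi+3An,\qquad
8\Gamma-3\xi\Gamma_\xi=2B\xi^2+5Am\xi+8An
\]
are positive for $\xi\ne0$. So for $\xi<0$ the function $-\Gamma/\xi^3$ is positive and has
positive derivative. With \eqref{ell} this proves the first two claims. For $\xi>0$ write
\[
D=v^2\ell\,\Bigl(C-\frac{\Gamma}{\xi^{8/3}}\cdot\frac1{\xi^{1/3}\ell}\Bigr).
\]
The factor $\Gamma/\xi^{8/3}$ has negative derivative. The function $\xi^{1/3}\ell$ is
increasing: this is clear for $a\ge2$, and for $a\le-2$ it follows from
$\ell-3\xi=2-a+2v_0-4v>0$. Hence the bracket has positive derivative, and \eqref{ell} gives
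the last claim.
\end{proof}

\begin{proposition}\label{caseII}
If $C\ne0$ and $AC\ge0$, there are at most two closed orbits in $x>0$, counted with
multiplicity. If the count is two, then $r$ has no negative zero.
\end{proposition}

\begin{proof}
If $C(B-B_0A)\le0$, then Lemma \ref{none}, applied to $r$ or $-r$, and Lemma \ref{cmp}
exclude closed orbits. So let $C(B-B_0A)>0$.

Suppose first that $C>0$. If $a\le-2$, Lemma \ref{mono} shows that on the left $E$ increases
with $w$ to the limit $0$. Then $\lambda_-=\alpha W+E<0$, and there is no left arc. Let
$a\ge2$. If $D>0$ at a point on the right, it stays positive beyond this point, and in the
same way $\lambda_+<0$ from this point on. Since $\lambda_+(h_+)>0$, on a closed orbit we
must have $\lambda_+'\le\alpha<\lambda_-'$. Lemma \ref{obs}(iii) gives
$T_+\ge\tau_\alpha(\theta)>T_-$. Thus $d'<0$ at every zero of $d$, and the count is at most
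one.

Now suppose that $C<0$. By \eqref{slope} and Lemma \ref{mono} applied to $-r$, the hypotheses
of Proposition \ref{two} hold; recall that $w$ decreases with $v$ on the left. So the count is
at most two. If it is two, then $D<0$ somewhere on the right. From there on $D$ decreases, so
$K(1)<0$. Also $K(0)>0$. By \eqref{K},
\[
K(0)=\frac{a-1}{v_0}\,R|_{v=0},\qquad K(1)=-\frac{a-1}{1-v_0}\,R|_{v=1}.
\]
So $R$ has the same nonzero sign at $v=0$ and $v=1$. This means that $r$ has degree two and
that the product of its roots is positive. By Lemma \ref{triv} one root is positive, and
hence both are.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{triv} and Propositions \ref{caseI} and \ref{caseII} cover all $(A,B,C)$. By
\eqref{swap} they apply to both half-planes. So each half-plane contains at most two closed
orbits, counted with multiplicity. Suppose that one of them contains two. By \eqref{swap} we
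may assume that it is $x>0$. Then $r$ has no negative zero, by Proposition \ref{caseII}. By
\eqref{swap} and Lemma \ref{triv} there is no closed orbit in $x<0$. The total is therefore
at most two. The second formulation follows from the discussion of \eqref{first} and
\eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
This is Proposition \ref{local}, since every system \eqref{xu} comes from a system \eqref{QS}
with $aa_{11}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use two classical facts on quadratic systems. Closed orbits with disjoint interiors have
opposite orientations \cite{Cop1}. A system with an invariant line has at most one limit
cycle \cite{Cop2}.

Make the direction of the node vertical, so that \eqref{first} holds. The function
$k_1x+k_0$ cannot vanish on a closed orbit, and its sign determines the orientation of the
orbit. Hence $k_1\ne0$, and there are limit cycles on both sides of the line $k_1x+k_0=0$.
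This line is not invariant, so the system has the form \eqref{QS}, with $|a|\ge2$.

In each half-plane the substitution $\eta=|x|^{-a}u$ leads, as in Section 2, to a Li\'enard
system whose damping is \eqref{div} times a nowhere vanishing function. A limit cycle requires
this damping to change sign. So the numerator of \eqref{div} has a positive and a negative
root, that is, $aa_{11}>0$. By Theorem \ref{T1} there are exactly two limit cycles, each of
multiplicity one.
\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{model}]
The following identities hold at $T=0$ and are verified by differentiation, using
\eqref{SPQ}:
\begin{gather}
\Lambda P=e^{T/2}-S_T-\tfrac12S,\qquad \Lambda Q=e^{-T/2}-S_T+\tfrac12S,\label{A1}\\
S_T(P+Q)=S^2+\tfrac12S(P-Q)-\Lambda PQ .\label{A2}
\end{gather}
In particular
\begin{equation}\label{A3}
S+\Lambda(P-Q)=2\sinh(T/2)>0 .
\end{equation}
We also have
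\begin{equation}\label{A4}
P=\int_0^Te^{t/2}S(T-t)\,dt,\qquad Q=\int_0^Te^{-t/2}S(T-t)\,dt .
\end{equation}
If $\Lambda\le1/4$, then $S=\sinh(\kappa T)/\kappa$ with $\kappa=\sqrt{1/4-\Lambda}$ (and
$S=T$ for $\kappa=0$), so $T_\Lambda=\infty$. If $\Lambda>1/4$, then
$S=\sin(\omega T)/\omega$ with $\omega=\sqrt{\Lambda-1/4}$. By \eqref{A4} and \eqref{A1},
$\pi/\omega<T_\Lambda<2\pi/\omega$.

{\bf (i)} From $(P-Q)_T=\frac12(P-Q)+Q$ we get $P>Q$ on $(0,T_\Lambda)$, and also at
$T_\Lambda$ when it is finite. The formula for $\Theta_T$ is immediate from \eqref{SPQ}. The
function $V=PQ-S(P-Q)$ satisfies $V=V_T=0$ at $T=0$ and
\[
V_T=\tfrac12S(P+Q)-S_T(P-Q),\qquad V_{TT}=S\bigl(S+\Lambda(P-Q)\bigr).
\]
By \eqref{A3}, $V>0$ as long as $S>0$. On the rest of $(0,T_\Lambda)$ we have $S\le0$, so
$V>0$ there too. Thus $\Theta_T>0$.

For $\Lambda>1/4$ we have $\theta_\Lambda=\infty$, since $Q(T_\Lambda)=0<P(T_\Lambda)$. For
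$\Lambda\le1/4$, the quotient $S(T-t)/S(T)$ increases to $e^{-\kappa t}$ as $T\to\infty$. By
\eqref{A4}, $Q/S\to1/(\kappa+\frac12)$, while $P/S$ tends to $\infty$ if $\kappa\le\frac12$
and to $1/(\kappa-\frac12)$ if $\kappa>\frac12$. As $\rho=\kappa+\frac12$, this proves (i).

{\bf (ii)} The number $\tau_\Lambda(\theta)$ is the first positive zero of
$(e^\theta Q-P)/T^2$, or $\infty$ if there is none. This function is analytic in
$(T,\Lambda)$ and positive at $T=0$, and the zero is simple by (i). Continuity follows. The
limits follow from $\theta_\Lambda\to0$ as $\Lambda\to-\infty$ and from
$T_\Lambda<2\pi/\omega$.

{\bf (iii)} By \eqref{A2} and \eqref{A1},
\[
S_TP-SP_T=-e^{T/2}Q,\qquad S_TQ-SQ_T=-e^{-T/2}P .
\]
Next, $(P^2-Q^2)_T=P^2+Q^2+2S(P-Q)$, so \eqref{A2} gives
\[
2S_T(P^2-Q^2)-S(P^2-Q^2)_T=-2PQ\bigl(S+\Lambda(P-Q)\bigr).
\]
This is negative by \eqref{A3}.

{\bf (iv)} The function
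$\partial_\Lambda\log S(t)=-(\kappa t\coth\kappa t-1)/(2\kappa^2)$ is negative and strictly
decreasing in $t>0$. Put $\sigma(t)=S(T-t)/S(T)$. Then $\partial_\Lambda\log\sigma$ is
positive and strictly increasing on $(0,T)$. By \eqref{A4}, $\partial_\Lambda\log(P/S)$ and
$\partial_\Lambda\log(Q/S)$ are its averages with the weights $e^{t/2}\sigma$ and
$e^{-t/2}\sigma$. The quotient of these weights is increasing, so
\[
\partial_\Lambda\log(P/S)>\partial_\Lambda\log(Q/S)>0 .
\]
Hence $\partial_\Lambda\Theta>0$, and $S/P$ and $S/Q$ have negative $\Lambda$-derivatives. So
does $P-Q=2\int_0^T\sinh(t/2)S(T-t)\,dt$. Therefore $\partial_\Lambda N_0<0$.
\end{proof}

\end{document}
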